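\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\def\ass{\operatorname{Ass}}
\def\depth{\operatorname{depth}}
\def\spec{\operatorname{Spec}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fe{\mathfrak{e}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\fu{\mathfrak{u}}
\def\fw{\mathfrak{w}}
\def\fz{\mathfrak{z}}
\def\H{\mathrm{H}}
\def\V{\mathrm{V}}
\def\Z{\mathbb{Z}}
\def\ol{\overline}

\begin{document}
\allowdisplaybreaks
\title[Asymptotic depths of integral closures]{Asymptotic stability of depths of integral closures characterizes analytically unramified and Nagata rings}
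\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of a commutative noetherian ring $R$.
By theorems of Brodmann and Ratliff, the associated primes and local depths of $R/I^n$, and the associated primes of $R/\ol{I^n}$, do not depend on $n$ for large $n$.
We determine when the local depths of $R/\ol{I^n}$ have the same property.
They stabilize for all ideals of all polynomial rings over $R$ if and only if $R_{\mathrm{red}}$ is locally analytically unramified, and for all ideals of all finitely generated $R$-algebras if and only if $R$ is locally Nagata.
In these cases one bound on $n$ serves all prime ideals.
Over every analytically ramified reduced local ring, we construct an ideal in seven variables for which the depth oscillates with period three.
\end{abstract}
\maketitle

\section{Introduction}

In what follows, every ring is commutative and noetherian.
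Let $R$ be a ring, $I$ an ideal of $R$, and $M$ a finitely generated $R$-module.
Brodmann \cite{B1,B2} showed that the set $\ass(M/I^nM)$ and, for each prime ideal $\p$, the number $\depth(M/I^nM)_\p$ are constant for large $n$; see also \cite{HH,Ko}.
Rotthaus and \c{S}ega \cite{RS} found a bound on $n$ independent of $\p$ for certain ideals and Cohen--Macaulay modules over excellent rings.
Kimura \cite{K1} obtained such a bound for all $I$ and $M$ over excellent, acceptable and semi-local rings, and over homomorphic images of Cohen--Macaulay rings.
There is a parallel theory for the integral closures $\ol{I^n}$.
Its basic result is Ratliff's theorem \cite{Ra} that $\ass(R/\ol{I^n})$ is constant for large $n$.
This needs no assumption on $R$, although the algebra $\bigoplus_n\ol{I^n}$ may fail to be noetherian.

The purpose of this paper is to settle the remaining question, namely when $\depth(R/\ol{I^n})_\p$ stabilizes.
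Rees \cite{Re} proved that $\bigoplus_n\ol{I^n}$ is finite over the Rees algebra if $R$ is an analytically unramified local ring, and in that case the depth stabilizes by the arguments used for ordinary powers.
Ratliff's theorem suggests that the assumption on $R$ could be dropped.
We show that, on the contrary, it is equivalent to the conclusion.

\begin{thm}[Section \ref{sec main}]\label{main1}
The following are equivalent for a ring $R$.
\begin{enumerate}[\rm(1)]
\item The local ring $(R_{\mathrm{red}})_\m$ is analytically unramified for every maximal ideal $\m$.
\item For every polynomial ring $S=R[t_1,\dots,t_m]$, every ideal $I$ of $S$ and every finitely generated $S$-module $M$, there is an integer $k$ such that
$$
\depth(M/\ol{I^n}M)_P=\depth(M/\ol{I^k}M)_P
$$
for all $n\ge k$ and all $P\in\spec(S)$.
\item For every ideal $I$ and every prime ideal $P$ of $S=R[t_1,\dots,t_7]$, the number $\depth(S/\ol{I^n})_P$ is constant for large $n$.
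\item For every ideal $I$ of $S=R[t_1,\dots,t_7]$ and every finitely generated $S$-module $M$, the set $\ass(M/\ol{I^n}M)$ is constant for large $n$.
\end{enumerate}
\end{thm}

Passing from polynomial rings to all finitely generated algebras, we get a characterization of the Nagata property.

\begin{thm}[Section \ref{sec main}]\label{main2}
The following are equivalent for a ring $R$.
\begin{enumerate}[\rm(1)]
\item The local ring $R_\m$ is Nagata for every maximal ideal $\m$.
\item The assertion of Theorem {\rm\ref{main1}(2)} holds for every finitely generated $R$-algebra $S$.
\item For every finitely generated $R$-algebra $S$ which is a domain, every ideal $I$ and every prime ideal $P$ of $S$, the number $\depth(S/\ol{I^n})_P$ is constant for large $n$.
\item For every finitely generated $R$-algebra $S$, every ideal $I$ of $S$ and every finitely generated $S$-module $M$, the set $\bigcup_n\ass(M/\ol{I^n}M)$ is finite.
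\end{enumerate}
\end{thm}

In particular, Brodmann's theorem on depth fails for integral closures, even in a Gorenstein factorial local ring (Example \ref{ufd}).
Ratliff's theorem also fails for the modules $M/\ol{I^n}M$, whereas Katz and Puthenpurakal \cite{KP} proved that $\ass(\ol{I^n}M/I^nM)$ always stabilizes.
Oscillating depth functions were previously known for symbolic powers, by work of Nguyen and Trung \cite{NT}.

The main work lies in deriving (1) from the other conditions.
The implications (1)$\Rightarrow$(2) combine Rees's argument with generic freeness, which was applied to similar problems in \cite{RS,K1}; the closest antecedent of our use of it is \cite[Lemma 3.2]{K2}.
This part also shows that the assumptions in the main theorem of \cite{K1} can be omitted.

The paper is arranged as follows.
Section 2 fixes notation and records facts on integral closure.
Section 3 proves the stability statements.
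In Section 4 we construct ideals with oscillating depth over an arbitrary analytically ramified ring.
In Section 5 we deduce Theorems \ref{main1} and \ref{main2} and give examples.

\section{Notation and lemmas}

This section collects the tools used later.
The zero module has depth $\infty$.
We put $I^n=R$ for $n\le0$, and $0\cdot\infty=0$.

A local ring is \emph{analytically unramified} if its completion is reduced, and \emph{analytically ramified} otherwise.
A ring $R$ is \emph{Nagata} if, for each prime ideal $\p$, the integral closure of $R/\p$ in every finite extension of its fraction field is finite over $R/\p$.
Complete local rings are Nagata, as are finitely generated algebras over Nagata rings.
A reduced Nagata ring has finite normalization.
A local ring is Nagata if and only if every reduced finite algebra over it has reduced completion.
For these facts see \cite[(7.6.4), (7.6.5), (7.7.2)]{G}.

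\begin{dfn}
A \emph{valuation} on a ring $A$ is a map $v:A\to[0,\infty]$ such that $v(1)=0$, $v(0)=\infty$, $v(ab)=v(a)+v(b)$ and $v(a+b)\ge\min\{v(a),v(b)\}$.
For an ideal $I$ we put $v(I)=\min\{v(a)\mid a\in I\}$.
Given \emph{weights} $s_1,\dots,s_m\in[0,\infty]$, we extend $v$ to a valuation on $A[t_1,\dots,t_m]$ by
$$
v\Big(\sum_\alpha a_\alpha t^\alpha\Big)=\min_\alpha\Big\{v(a_\alpha)+\sum_i\alpha_is_i\Big\}.
$$
The \emph{trivial valuation} at a prime ideal $\p$ takes the value $\infty$ on $\p$ and $0$ elsewhere.
\end{dfn}

We use the following facts freely; see \cite[1.1.4, 1.6.1, 1.6.2, 6.8.3]{HS}.
An element $a$ lies in $\ol I$ if and only if $v(a)\ge v(I)$ for every valuation $v$.
Integral closure commutes with localization.
If $A\to B$ is a ring homomorphism, then $\ol IB\subseteq\ol{IB}$.
If it is an integral extension or is faithfully flat, then $\ol{IB}\cap A=\ol I$.

\begin{lem}\label{terms}
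Let $B=A[t_1,\dots,t_m]$ be a polynomial ring.
\begin{enumerate}[\rm(1)]
\item If an ideal $I$ of $B$ is generated by terms $at^\alpha$ with $a\in A$, then so is $\ol I$.
\item One has $\ol{JB}=\ol JB$ for every ideal $J$ of $A$.
\item If $A$ is reduced, then $(t_1,\dots,t_l)^n$ is integrally closed for all $l\le m$ and $n\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Let $v$ be a valuation on $B$, and let $v'$ be the extension of $v|_A$ with weights $v(t_i)$.
Then $v$ and $v'$ agree on terms, and hence $v(I)=v'(I)$.
Each term $\tau$ of an element $F\in\ol I$ thus satisfies $v(\tau)=v'(\tau)\ge v'(F)\ge v(I)$.

(2): Apply (1) and substitute $t_i=1$.

(3): Let $at^\alpha$ be a nonzero term in the integral closure.
Take the trivial valuation at a prime ideal not containing $a$, and give $t_i$ weight $1$ for $i\le l$ and weight $0$ for $i>l$.
We get $\alpha_1+\dots+\alpha_l\ge n$.
\end{proof}

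We call an ideal $J$ \emph{defective} if $\ol{J^t}\not\subseteq J$ for all $t\ge1$.
The next lemma is one half of Rees's criterion \cite{Re}.

\begin{lem}\label{rees}
If $(R,\m)$ is an analytically ramified local ring, then some power of $\m$ is defective.
\end{lem}

\begin{proof}
Take a nonzero nilpotent element $\nu\in\widehat R$ and a power $J$ of $\m$ with $\nu\notin J\widehat R$.
For $t\ge1$, choose $r\in R$ with $r-\nu\in J^t\widehat R$.
Then $r\notin J$ and $r\in\ol{J^t\widehat R}\cap R=\ol{J^t}$.
\end{proof}

The following refinement puts the defect into a form that involves a single element.

\begin{lem}\label{pair}
Let $R$ be a reduced local ring which is analytically ramified.
Then there exist an ideal $\fa$ and an element $x$ of $R$ such that
$$
\ol{(\fa^3+xR)^t}\not\subseteq(\ol\fa:x^\infty)+xR\quad\text{for all }t\ge1.
$$
\end{lem}

\begin{proof}
By Lemma \ref{rees} we can choose a defective ideal $J$ with the least number of generators.
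It is nonzero since $R$ is reduced.
Write $J=J'+x_0R$, where $J'$ has fewer generators.
Then $\ol{J'^s}\subseteq J'$ for some $s\ge1$.
Put $\fa=J'^{2s}$ and $\fb=\ol\fa:x_0^\infty$, and let $x$ be a positive power of $x_0$ with $x\fb\subseteq\ol\fa$.
Note that $\fb=\ol\fa:x^\infty$.

Set $\q=\fa^3+xR$, and assume $\ol{\q^t}\subseteq\fb+xR$ for some $t\ge1$.
Let $r\in\ol{\q^t}$, and write $r=b+xr'$ with $b\in\fb$.
Every valuation $v$ satisfies
$$
v(b)\ge\min\{v(\fa),v(x)\}\quad\text{and}\quad v(b)+v(x)\ge v(\fa).
$$
Hence $2v(b)\ge v(\fa)=2s\,v(J')$, and so $b\in\ol{J'^s}\subseteq J'$.
We obtain $\ol{\q^t}\subseteq J$.
Since $\q^t$ contains a power of $J$, this contradicts the choice of $J$.
\end{proof}

We end the section with a fact about binary forms.

\begin{lem}\label{binary}
For $a\ge1$, put $D=\Z[z_1,z_2]/((z_1z_2)^a,(z_1-z_2)^a)$.
Then $D_\gamma=0$ for $\gamma\ge3a-1$, and $D_{3a-2}\cong\Z$.
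\end{lem}

\begin{proof}
Over any field the two forms are coprime, so the quotient has Hilbert series $(1+T+\dots+T^{2a-1})(1+T+\dots+T^{a-1})$.
A finitely generated abelian group whose tensor product with every prime field has dimension $d$ is isomorphic to $\Z^d$.
\end{proof}

\section{The uniform stability of depths}

In this section we prove the stability statements of the main theorems.
We write $\H_i(\bm a;L)$ for the Koszul homology of a module $L$ with respect to a sequence $\bm a$.

\begin{lem}\label{koszul}
Let $(R,\m)$ be a local ring, $\p$ a prime ideal generated by $\bm a=a_1,\dots,a_r$, and $L\ne0$ a finitely generated $R$-module.
Assume that each $\H_i(\bm a;L)$ is free over $R/\p$, and put $s=\max\{i\mid\H_i(\bm a;L)\ne0\}$.
Then
$$
\depth L=r-s+\depth R/\p.
$$
\end{lem}

\begin{proof}
Let $\bm b=b_1,\dots,b_l$ generate $\m$, and put $\delta=\depth R/\p$.
Consider the spectral sequence $\H_j(\bm b;\H_i(\bm a;L))\Rightarrow\H_{i+j}(\bm a,\bm b;L)$.
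By \cite[Theorem 1.6.17]{BH}, its terms vanish when $i>s$ or $j>l-\delta$, and the term with $(i,j)=(s,l-\delta)$ is nonzero.
So the top nonzero homology of $L$ with respect to $\bm a,\bm b$ lies in degree $s+l-\delta$.
The same theorem gives $\depth L=(r+l)-(s+l-\delta)$.
\end{proof}

\begin{thm}\label{uniform}
Let $R$ be a ring, $I$ an ideal, and $M$ a finitely generated $R$-module.
Let $M=M_0\supseteq M_1\supseteq\cdots$ be submodules with $IM_n\subseteq M_{n+1}$ for all $n$, with equality for large $n$.
Then there is an integer $k$ such that $\depth(M/M_n)_\q=\depth(M/M_k)_\q$ for all $n\ge k$ and all $\q\in\spec(R)$.
\end{thm}

\begin{proof}
By noetherian induction, it suffices to find for each prime ideal $\p$ an element $f\notin\p$ and an integer $k$ which works for all $\q\in\V(\p)$ with $f\notin\q$.
If $I\not\subseteq\p$, any $f\in I\setminus\p$ will do, because $I^n$ annihilates $M/M_n$.

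Assume $I\subseteq\p$, and let $\bm a$ be a finite sequence generating $\p$.
Put $A=\bigoplus_{n\ge0}I^n$.
As $\bigoplus_nM_n$ is a finitely generated $A$-module, $E_i:=\bigoplus_n\H_i(\bm a;M_n)$ is a finitely generated graded $A/\p A$-module.
Hence $(E_i)_{n+1}=A_1(E_i)_n$ for large $n$.
Since $I$ annihilates $\H_i(\bm a;M)$, it follows that the map $\H_i(\bm a;M_n)\to\H_i(\bm a;M)$ is zero for large $n$.
For such $n$ and all $i$ we get exact sequences
$$
0\to\H_i(\bm a;M)\to\H_i(\bm a;M/M_n)\to(E_{i-1})_n\to0.
$$

By generic freeness \cite[Theorem 24.1]{Mat}, there is $f\notin\p$ such that the finitely many modules $(E_i)_f$ and $\H_i(\bm a;M)_f$ are free over the domain $(R/\p)_f$.
Then $\H_i(\bm a;M/M_n)_f$ is projective over $(R/\p)_f$ for large $n$, so it is either zero or supported everywhere.
For large $n$, the vanishing of $((E_i)_n)_f$ implies that of $((E_i)_{n+1})_f$.
Therefore the set of $i$ with $\H_i(\bm a;M/M_n)_f\ne0$ is independent of $n$ for large $n$.
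Let $\q\in\V(\p)$ with $f\notin\q$.
If this set is empty, then $(M/M_n)_\q=0$ for large $n$.
Otherwise, Lemma \ref{koszul} applied over $R_\q$ completes the proof.
\end{proof}

Taking $M_n=I^nM$ gives \cite[Theorem 1.1]{K1} for an arbitrary ring.
To treat integral closures, we need a global form of Rees's finiteness theorem.

\begin{lem}\label{finite}
Let $S$ be an $R$-algebra.
Assume that, for each maximal ideal $\m$ of $R$, the ring $S_\m$ has a faithfully flat algebra which is reduced and Nagata.
Then every ideal $I$ of $S$ satisfies $\ol{I^{n+1}}=I\,\ol{I^n}$ for large $n$.
\end{lem}

\begin{proof}
It is enough to show that $B=\bigoplus_{n\in\Z}\ol{I^n}t^n$ is finite over $A=S[It,t^{-1}]$.
Fix $\m$, and let $T$ be an $S_\m$-algebra as in the statement.
The normalization of $T[It,t^{-1}]$ is finite and contains $\bigoplus_n\ol{I^nT}t^n$.
Hence there is $c$ with $\ol{I^{n+c}T}\subseteq I^nT$ for all $n$.
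Contracting to $S_\m$, we get $B_\m\subseteq t^cA_\m$, so $B_\m$ is finite over $A_\m$.

Choose a finitely generated $A$-module $C$ with $A\subseteq C\subseteq B$ and $C_\m=B_\m$.
The submodule of $B/C$ annihilated by $t^{-1}$ lies in $tC/C$, so it is finitely generated over $A$.
It vanishes at $\m$, and hence after inverting some $f\in R\setminus\m$.
Each element of $B/C$ is annihilated by a power of $t^{-1}$, and therefore $B_f=C_f$.
As $\m$ varies, finitely many of these elements $f$ generate the unit ideal of $R$.
Thus $B$ is finite over $A$.
\end{proof}

\begin{cor}\label{positive}
Let $S$ be a finitely generated $R$-algebra, $I$ an ideal of $S$, and $M$ a finitely generated $S$-module.
Assume one of the following.
\begin{enumerate}[\rm(1)]
\item $S$ is a polynomial ring over $R$, and $(R_{\mathrm{red}})_\m$ is analytically unramified for every maximal ideal $\m$.
\item $R_\m$ is Nagata for every maximal ideal $\m$.
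\end{enumerate}
Then there is $k$ such that $\depth(M/\ol{I^n}M)_P=\depth(M/\ol{I^k}M)_P$ for all $n\ge k$ and all $P\in\spec(S)$.
\end{cor}

\begin{proof}
The nilradical of $S$ lies in every $\ol{I^n}$, so we may assume that $R$ and $S$ are reduced.
Lemma \ref{finite} applies, with the algebra $S\otimes_R\widehat{R_\m}$ in case (1) and $S_\m$ in case (2).
Now use Theorem \ref{uniform} with $M_n=\ol{I^n}M$.
\end{proof}

\section{The oscillation of depths over analytically ramified rings}

This section contains two constructions.
The first takes place in a polynomial ring and is the heart of the paper.

\begin{thm}\label{oscillation}
Let $R$ be a reduced ring such that $R_\p$ is analytically ramified for some prime ideal $\p$.
Let $e\ge2$, and let $S$ be the polynomial ring over $R$ in $2e+3$ variables.
Then there exist an ideal $I$, a prime ideal $P$ and an element $g\in P$ of $S$ with the following properties.
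\begin{enumerate}[\rm(1)]
\item $\depth(S/\ol{I^n})_P\ge e$ for all $n\ge1$ with $n\not\equiv2\pmod3$.
\item $\depth(S/\ol{I^n})_P=1$ for all large $n\equiv2\pmod3$.
\item $g$ is a nonzerodivisor on $(S/\ol{I^n})_P$ for all $n\ge1$.
\end{enumerate}
\end{thm}

The idea is to detect depth one by the failure of an equality $\ol{I_0^n}=\ol{I_1^n}+\ol{I_2^n}$.
That equality comes down to writing binary forms of degree $2n$ in terms of $(z_1z_2)^a$ and $(z_1-z_2)^a$, where $a=\lceil2n/3\rceil$.
When $n\equiv2\pmod3$, the rounding leaves one form out.
Over an analytically unramified ring its coefficient would be divisible enough to absorb the obstruction, and Lemma \ref{pair} provides coefficients which are not.

We now set up the proof.
Take $\p$ minimal among the prime ideals at which $R$ is analytically ramified.
Since ideals of $R_\p\otimes_RS$ are extended from $S$, we may replace $R$ by $R_\p$.
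Thus $(R,\m)$ is local and analytically ramified, and its localizations at nonmaximal prime ideals are analytically unramified.
Choose $\fa$ and $x$ as in Lemma \ref{pair}, and put
$$
\q=\fa^3+xR,\qquad\fb=\ol\fa:x^\infty,\qquad\fc=\fb+xR.
$$
Write $S=R[z_1,z_2,y,u_1,\dots,u_e,w_1,\dots,w_e]$.
Consider the three bases
$$
(\ell_1,\omega_1)=(z_1,z_2),\qquad(\ell_2,\omega_2)=(z_2,z_1),\qquad(\ell_3,\omega_3)=(z_1-z_2,z_1)
$$
of $\Z z_1\oplus\Z z_2$.
For $j=1,2,3$, define the following ideals of $S$:
\begin{gather*}
\fz=(z_1,z_2),\qquad\fu=(u_1,\dots,u_e),\qquad\fw=(w_1,\dots,w_e),\\
\n=\q S+\fz,\qquad\p_j=\fa^3S+(\ell_j,\,\omega_j-x),\\
K_0=\fz^2(\fz^2+y\n^2),\qquad K_j=\p_j+y^3\n,\\
L_1=K_1K_2+\fu\n^2,\qquad L_2=K_3+\fw\n.
\end{gather*}
Finally, set
$$
I=K_0L_1L_2,\qquad I_1=K_0L_1\n,\qquad I_2=K_0\n^2L_2,\qquad I_0=K_0\n^3.
$$
Since $L_1\subseteq\n^2$ and $L_2\subseteq\n$, we have $I\subseteq I_i\subseteq I_0\subseteq\n^7$ for $i=1,2$.
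For $n\ge1$ put
$$
F_n=\ol{I_0^n}\big/\big(\ol{I_1^n}+\ol{I_2^n}\big).
$$

\begin{lem}\label{values}
Let $v$ be a valuation on $S$ with $\mu:=v(\n)<\infty$.
Put $\eta=v(y)$, $\pi_0=v(\fz)-\mu$ and $\pi_j=v(\p_j)-\mu$ for $j=1,2,3$.
Then $\pi_0,\dots,\pi_3$ are nonnegative, and at most one of them is nonzero.
Moreover,
$$
v(K_0)=4\mu+2\pi_0+\min\{2\pi_0,\eta\},\qquad v(K_j)=\mu+\min\{\pi_j,3\eta\}.
$$
If $\pi_1=\pi_2=0$, then $v(L_1)=2\mu$.
If $\pi_3=0$, then $v(L_2)=\mu$.
\end{lem}

\begin{proof}
Any two of the ideals $\fz,\p_1,\p_2,\p_3$ have sum $\n$, which gives the first assertion.
The others are read off from the definitions.
\end{proof}

\begin{lem}\label{depth}
Let $n\ge1$, and let $Q$ be a prime ideal of $S$ containing $\fu+\fw$.
\begin{enumerate}[\rm(1)]
\item If $F_n=0$, then $\depth(S/\ol{I^n})_Q\ge e$.
\item If $Q\in\ass(F_n)$, then $\depth(S/\ol{I^n})_Q=1$.
\item The element $u_1+w_1$ is a nonzerodivisor on $S/\ol{I^n}$.
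\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{values}, every valuation $v$ on $S$ satisfies $v(I)=v(I_1)$ or $v(I)=v(I_2)$; if $v(\n)=\infty$, all three values are $\infty$.
Hence $\ol{I^n}=\ol{I_1^n}\cap\ol{I_2^n}$.
With $C=S/(\ol{I_1^n}+\ol{I_2^n})$, we obtain exact sequences
$$
0\to S/\ol{I^n}\to S/\ol{I_1^n}\oplus S/\ol{I_2^n}\to C\to0,\qquad0\to F_n\to C\to S/\ol{I_0^n}\to0.
$$
The generators of $I_1$ do not involve the variables $w_i$, those of $I_2$ do not involve the $u_i$, and those of $I_0$ involve neither.
By Lemma \ref{terms}(2), the ring $S/\ol{I_1^n}$ is a polynomial ring in the $w_i$, the ring $S/\ol{I_2^n}$ is one in the $u_i$, and $S/\ol{I_0^n}$ is one in both.
This proves (3), and shows that these three modules have depth at least $e$ at $Q$.
Under the assumption of (1) we have $\depth C_Q\ge e$, and under that of (2) we have $\depth C_Q=0$.
As $e\ge2$, both assertions follow from the depth lemma.
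\end{proof}

Next we describe $\ol{I_0^n}$.
Call an element $rHy^\beta$ \emph{admissible of type $(\beta,\gamma)$} if $H\in\Z[z_1,z_2]$ is a form of degree $\gamma$ and
$$
\gamma\ge2n,\qquad\gamma+2\beta\ge4n,\qquad r\in\ol{\q^{7n-\gamma}}.
$$

\begin{lem}\label{membership}
Let $n\ge1$.
\begin{enumerate}[\rm(1)]
\item The ideal $\ol{I_0^n}$ is generated by the admissible elements.
\item Let $rHy^\beta$ be admissible, and put $a=\max\{0,\lceil n-\beta/3\rceil\}$.
If $(z_1z_2)^a$ divides $H$, then $rHy^\beta\in\ol{I_1^n}$.
If $(z_1-z_2)^a$ divides $H$, then $rHy^\beta\in\ol{I_2^n}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{terms}, the ideal $\ol{I_0^n}$ is generated by terms $rz^\alpha y^\beta$ with $0\ne r\in R$.
Take such a term, and put $\gamma=|\alpha|$.
Extend the trivial valuation at a prime ideal not containing $r$, giving $z_1,z_2$ weight $1$ and $y$ weight $0$ or $2$.
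(The weights of the $u_i$ and $w_i$ are irrelevant.)
The two choices yield $\gamma\ge2n$ and $\gamma+2\beta\ge4n$.
Now let $v$ be any valuation on $R$, and let $s$ be a real number with $0\le s\le v(\q)$.
Give $z_1,z_2$ weight $s$ and $y$ weight $0$.
Since $I_0\subseteq\n^7$, we get $v(r)+\gamma s\ge7ns$.
Hence $r\in\ol{\q^{7n-\gamma}}$, and the term is admissible.

Conversely, let $G=rHy^\beta$ be admissible of type $(\beta,\gamma)$, and let $v$ be a valuation on $S$.
If $v(\n)=\infty$, then $v(G)=\infty$.
So assume $v(\n)<\infty$, and use the notation of Lemma \ref{values}.
We have $v(r)+\gamma\mu\ge7n\mu$ and $v(H)\ge\gamma(\mu+\pi_0)$.
The inequalities $\gamma\ge2n$ and $\gamma+2\beta\ge4n$ give
$$
(\gamma-2n)\pi_0+\beta\eta\ge\Big(\frac{\gamma-2n}2+\beta\Big)\min\{2\pi_0,\eta\}\ge n\min\{2\pi_0,\eta\}.
$$
Therefore
$$
v(G)\ge7n\mu+\gamma\pi_0+\beta\eta\ge n\big(7\mu+2\pi_0+\min\{2\pi_0,\eta\}\big)=n\,v(I_0).
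$$
This completes the proof of (1).

To prove (2), let $i=1$ or $i=2$ according to the divisibility assumed.
Put $\Sigma_1=\{1,2\}$ and $\Sigma_2=\{3\}$, so that $\ell_j^a$ divides $H$ for all $j\in\Sigma_i$.
If $\pi_j=0$ for all $j\in\Sigma_i$, then $v(I_i)=v(I_0)$, and we are done.
Suppose $\pi_j>0$ for some $j\in\Sigma_i$.
The other three numbers $\pi_l$ vanish, so $v(I_i)\le7\mu+\min\{\pi_j,3\eta\}$.
Since $\ell_j\in\p_j$, we have $v(H)\ge\gamma\mu+a\pi_j$.
It follows that
$$
v(G)\ge7n\mu+a\pi_j+\beta\eta\ge7n\mu+(a+\beta/3)\min\{\pi_j,3\eta\}\ge n\,v(I_i).\qedhere
$$
\end{proof}

\begin{prop}\label{vanishing}
If $n\not\equiv2\pmod3$, then $F_n=0$.
For every $n$, the module $F_n$ is annihilated by $\fz+(y)+\fu^n+\fw^n$.
\end{prop}

\begin{proof}
Let $G$ be admissible of type $(\beta,\gamma)$, and let $a$ be as in Lemma \ref{membership}(2).
By that lemma and Lemma \ref{binary}, the class of $G$ in $F_n$ is zero if $a=0$ or $\gamma\ge3a-1$.
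Assume $a>0$, so that $3a-1\le3n-\beta+1$.
\begin{itemize}
\item If $\beta>n$, then $3a-1\le2n\le\gamma$.
\item If $\beta<n$, then $3a-1\le4n-2\beta\le\gamma$.
\item If $\beta=n$, then $3a-1\le2n+1$, with equality only when $n\equiv2\pmod3$.
\end{itemize}
Hence the class of $G$ is zero unless $n\equiv2\pmod3$ and $(\beta,\gamma)=(n,2n)$.
This proves the first assertion.
Multiplying an admissible element of type $(n,2n)$ by $z_1$, $z_2$ or $y$ gives an admissible element of another type, so $\fz+(y)$ annihilates $F_n$.
So do $\fu^n$ and $\fw^n$, because $\fu I_0\subseteq I_1$ and $\fw I_0\subseteq I_2$.
\end{proof}

The next proposition is the one that uses the choice of $\fa$ and $x$.

\begin{prop}\label{nonvanishing}
If $n\equiv2\pmod3$, then $F_n\ne0$.
\end{prop}

\begin{proof}
Put $a=(2n+2)/3$, and let $D$ be as in Lemma \ref{binary}.
Since $2n=3a-2$, there is a form $H\in\Z[z_1,z_2]$ of degree $2n$ whose class is a basis of $D_{2n}$.
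By Lemma \ref{pair} we can choose $r\in\ol{\q^{5n}}\setminus\fc$.
Then $rHy^n$ is admissible, and so lies in $\ol{I_0^n}$.

Assume that $rHy^n=G_1+G_2$ with $G_i\in\ol{I_i^n}$.
Regard $G_i$ as a polynomial in $y$ and the variables of $\fu$ and $\fw$, and let $g_i\in R[z_1,z_2]$ be its coefficient of the monomial $y^n$.
Then $rH=g_1+g_2$.
As $I_i\subseteq\fz^2$, Lemma \ref{terms}(3) shows that $g_i$ has no terms of degree less than $2n$.
Let $\bar g_i$ be the image in $(R/\fc)[z_1,z_2]$ of the component of $g_i$ of degree $2n$.

\medskip
\noindent\textbf{Claim.} If $(i,j)$ is $(1,1)$, $(1,2)$ or $(2,3)$, then $\ell_j^a$ divides $\bar g_i$.
\medskip

Write $\ell=\ell_j$ and $\omega=\omega_j$, so that $R[z_1,z_2]=R[\ell,\omega]$.
Fix $k$ with $0\le k<a$.
The coefficient of $\ell^k$ in $g_i$ has the form $\omega^{2n-k}h(\omega)$ with $h\in R[\omega]$.
We must show that $h(0)\in\fc$.

Let $\rho:S\to R[\ell,y]$ be the $R[\ell,y]$-algebra homomorphism sending $\omega$ to $x$ and $\fu+\fw$ to zero.
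Since $I_i\subseteq K_j+\fu+\fw$, we have
$$
\rho(G_i)\in\ol{(\fa^3,\ell,y^3)^n}.
$$
The coefficient of $\ell^ky^n$ in $\rho(G_i)$ is $c:=x^{2n-k}h(x)$.
Let $v$ be a valuation on $R$, and let $s$ be a real number with $0\le s\le v(\fa)$.
Give $\ell$ weight $3s$ and $y$ weight $s$.
Then $v(c)+3ks+ns\ge3ns$.
As $3k\le3a-3=2n-1$, we get $v(c)\ge s$.
Hence $c\in\ol\fa$, which means $h(x)\in\fb$.
Therefore $h(0)\in\fb+xR=\fc$, and the claim is proved.

By the claim, $\bar g_1$ is divisible by $z_1^a$ and by $z_2^a$, and hence by $(z_1z_2)^a$.
Also, $\bar g_2$ is divisible by $(z_1-z_2)^a$.
So the class of $rH$ is zero in $(R/\fc)\otimes_\Z D_{2n}$, which is a free $R/\fc$-module with basis $H$.
This forces $r\in\fc$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oscillation}]
Put $P=\m S+\fz+(y)+\fu+\fw$ and $g=u_1+w_1$.
Assertions (1) and (3) follow from Lemma \ref{depth} and Proposition \ref{vanishing}.

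Let $f$ be one of finitely many generators of $\m$.
Every local ring of $R_f$ is analytically unramified.
By Corollary \ref{positive}(1), there is $k$ such that, for each prime ideal $Q$ of $S$ with $f\notin Q$, the number $\depth(S/\ol{I^n})_Q$ is constant for $n\ge k$.
If $Q$ contains $\fu+\fw$, this constant is at least $2$, as we see by taking $n$ divisible by $3$.
Every associated prime of $F_n$ contains $\fz+(y)+\fu+\fw$ by Proposition \ref{vanishing}.
Lemma \ref{depth}(2) now shows that it contains $f$ when $n\ge k$.
Thus $\ass(F_n)\subseteq\{P\}$ for large $n$.
Assertion (2) follows from Proposition \ref{nonvanishing} and Lemma \ref{depth}(2).
\end{proof}

In a finitely generated algebra, a single ideal can exhibit infinitely many periods.
Cyclotomic polynomials enter here much as they do in Katzman's example on Frobenius powers \cite{Ka}.

\begin{thm}\label{periods}
Let $(R,\m,\kappa)$ be a reduced local ring which is analytically ramified.
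Then there exist a finitely generated $R$-algebra $S$, an ideal $I$ of $S$ and an integer $n_0$ with the following properties.
\begin{enumerate}[\rm(1)]
\item For each integer $N\ge2$ invertible in $\kappa$, there is a maximal ideal $P_N$ of $S$ such that, for $n\ge n_0$, the depth of $(S/\ol{I^n})_{P_N}$ is $1$ if $N$ divides $n$, and at least $2$ otherwise.
\item The set $\bigcup_n\ass(M/\ol{I^n}M)$ is infinite for some cyclic $S$-module $M$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{rees}, there is a defective $\m$-primary ideal $J$.
The nonzero ideals $(\ol{J^n}+J)/J$ of the artinian ring $R/J$ form a descending chain.
So they are equal to one ideal $\fe\ne0$ for all $n\ge n_0$, for some $n_0\ge1$.
Put
$$
B=R[t,y,z],\qquad A=\Z[t,y,z]/((z-y)(z-ty)),\qquad T=(R/J)\otimes_\Z A.
$$
Let $S\subseteq B\times B$ consist of the pairs whose entries have the same image in $T$.
Via the diagonal, $S$ is a finite $B$-algebra.
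Let $I$ be the ideal of $S$ generated by the pairs $(ry,rz)$ with $r\in J$.
The extension $S\subseteq B\times B$ is finite, so Lemma \ref{terms} gives
$$
\ol{I^n}=S\cap\big(\ol{J^n}y^nB\times\ol{J^n}z^nB\big).
$$
For $n\ge n_0$ we therefore have an exact sequence of $B$-modules
\begin{equation}\label{sheets}
0\to S/\ol{I^n}\to B/\ol{J^n}y^nB\oplus B/\ol{J^n}z^nB\to T_n\to0,
\end{equation}
where $T_n=T/\fe(y^n,z^n)T$.

Let $\varphi\in R[t]$ be a monic lift of an irreducible factor of the $N$th cyclotomic polynomial over $\kappa$, and put $Q=(\m,y,z,\varphi)\subseteq B$.
This maximal ideal contains the kernel of $B\to T$, so exactly one prime ideal $P_N$ of $S$ lies over it.
Depths at $P_N$ may thus be computed over $B_Q$.
The sequence $z,\varphi$ is regular on the first summand in (\ref{sheets}), and $y,\varphi$ is regular on the second.
So it suffices for (1) to prove that $Q\in\ass(T_n)$ if and only if $N$ divides $n$.

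The ring $A$ is free over $\Z[t,y]$ with basis $1,z$.
Hence there is an exact sequence
$$
0\to\fe\otimes_\Z A/(y^n,z^n)\to T_n\to((R/J)/\fe)\otimes_\Z A\to0,
$$
and $y$ is a nonzerodivisor on its last term.
Grade $A$ by the degree in $y$ and $z$, and put $\sigma_n=1+t+\dots+t^{n-1}$.
The relation $z^n=(1-\sigma_n)y^n+\sigma_ny^{n-1}z$ holds in $A$.
So the component of $A/(y^n,z^n)$ of degree $i$ is free over $\Z[t]$ for $i<n$, is isomorphic to $\Z[t]/(\sigma_n)$ for $i=n$, and is zero for $i>n$.
As $\varphi$ is monic, it is a nonzerodivisor on the components of $\fe\otimes_\Z A/(y^n,z^n)$ of degree less than $n$.
The component of degree $n$ is annihilated by $y$ and $z$, and it has a finite filtration with all factors isomorphic to $\kappa[t]/(\sigma_n)$.
It follows that $Q\in\ass(T_n)$ if and only if $\varphi$ divides $\sigma_n$ in $\kappa[t]$.
This happens if and only if $N$ divides $n$, which proves (1).

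The element $y+z\in B$ is a nonzerodivisor on the middle term of (\ref{sheets}).
Put $M=S/(y+z)S$.
By (1), we have $P_N\in\ass(M/\ol{I^n}M)$ whenever $n\ge n_0$ and $N$ divides $n$.
The ideals $P_N$ are pairwise distinct, and (2) follows.
\end{proof}

\section{Asymptotic stability of depths of integral closures}\label{sec main}

We now combine the results of the previous two sections.

\begin{proof}[Proof of Theorem \ref{main1}]
Corollary \ref{positive}(1) gives (1)$\Rightarrow$(2).
Condition (2) contains (3).
It also implies (4), since the associated primes of a finitely generated module are the primes at which it has depth zero.

Assume that (1) fails.
As every $\ol{I^n}$ contains the nilradical, we may assume that $R$ is reduced in order to disprove (3) and (4).
Take $I$, $P$ and $g$ as in Theorem \ref{oscillation} with $e=2$.
Then (3) fails.
For $M=S/gS$ and large $n$, the prime ideal $P$ is associated to $M/\ol{I^n}M$ if and only if $n\equiv2\pmod3$.
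So (4) fails too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Corollary \ref{positive}(2) gives (1)$\Rightarrow$(2), and (2) implies (3) and (4) as in the preceding proof.

Assume that $R_\m$ is not Nagata for some $\m$.
Then some reduced finite $R_\m$-algebra $E$ has nonreduced completion.
As $E$ embeds in the product of its quotients by minimal prime ideals, we may take $E$ to be a domain.
Some localization of $E$ at a maximal ideal is analytically ramified.
It has the form $C_\p$, where $C\subseteq E$ is a finitely generated $R$-algebra and $\p\in\spec(C)$.
Theorem \ref{oscillation} shows that (3) fails for the domain $C[t_1,\dots,t_7]$.
Theorem \ref{periods} gives a finitely generated $C_\p$-algebra, an ideal and a cyclic module for which the set in (4) is infinite.
These are localizations of a finitely generated $R$-algebra, an ideal of it and a cyclic module over it.
Since integral closures and associated primes are compatible with localization, (4) fails.
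\end{proof}

We finish with two examples and a remark on sharpness.

\begin{ex}\label{ufd}
Heitmann \cite{He} proved that a complete local ring of depth at least two, in which no nonzero integer is a zerodivisor, is the completion of a factorial local ring.
Let $R$ be such a factorial local ring with completion $\mathbb C[[a,b,c]]/(c^2)$.
Then $R$ is Gorenstein of dimension two and analytically ramified, and its other localizations are regular.
Let $S$ be the localization of $R[t_1,\dots,t_7]$ at the ideal generated by the maximal ideal of $R$ and the variables.
This is a Gorenstein factorial local ring of dimension nine.
By the proof of Theorem \ref{oscillation}, it has an ideal $I$ such that, for large $n$, one has $\depth S/\ol{I^n}=1$ exactly when $n\equiv2\pmod3$.
\end{ex}

\begin{ex}
Let $V$ be a discrete valuation ring.
The conditions of Theorem \ref{main1} always hold for $V$.
Those of Theorem \ref{main2} hold if and only if $V$ is Nagata, that is, excellent.
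So a nonexcellent discrete valuation ring shows that the two theorems describe different classes of rings.
\end{ex}

\begin{rmk}
By Ratliff's theorem, whether $\depth(S/\ol{I^n})_P$ is zero does not depend on $n$ for large $n$.
Hence $1$ is the smallest value that can occur infinitely often in a depth function of integral closures which does not stabilize.
Theorem \ref{oscillation} attains this value over every reduced analytically ramified local ring, and since $e$ is arbitrary, there is no bound on the size of the jumps.
\end{rmk}

\end{document}
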